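\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\cC}{{\cal C}}
\newcommand{\E}{{\mathbb E}}

\begin{document}

\noindent{\Large\bf Fluctuations of Constraints and the Mass Gap in Chern-Simons Theory}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The second-class constraints of Chern-Simons theory obey uncertainty relations, and their fluctuations have been proposed as a source of mass for charged scalar fields. That proposal rests on a formal term in an effective Hamiltonian. We put the scalar field on a spatial lattice, sum the fluctuations to all orders and impose Gauss' law exactly. For sufficiently localized charges, we prove that the theory without a bare mass has a unique vacuum and a spectral gap, uniformly in the volume, at every value of the Chern-Simons coefficient $\kappa$. For large $\kappa$, the mass of a unit charge equals the fluctuation mass up to a relative error $O(\kappa^{-1/4}\log\kappa)$.
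\end{abstract}

\noindent{\small PACS 03.70.+k, 11.10.Ef, 11.15.Ha}

\section{Introduction}

Chern-Simons (CS) gauge fields in 2+1 dimensions describe anyons and quantum Hall fluids \cite{Dunne}. Their Lagrangian is of first order in time, so the canonical theory has second-class constraints, which cannot vanish simultaneously as operators. Nakamura \cite{N} averaged the Hamiltonian of a charged scalar field over a state of minimal uncertainty of the constraints. He obtained a term $\mu^2\phi^*\phi$ with $\mu^2=\hbar(1+1/2\kappa)$, and asked how it is related to the Higgs mechanism. His calculation leaves out a factor $\delta^2(0)$, and it does not address the spectrum of the interacting Hamiltonian.

Such a term need not be a physical mass. The remaining gauge interaction shifts the energies of both the vacuum and the charged states, and its strength $1/\kappa$ is of the same order as the induced $\mu^2$. The Euclidean weights are complex, so the diamagnetic inequality \cite{BFS} does not control energy differences. General results on gaps \cite{Y} apply when the hopping is small, whereas for large $\kappa$ the field is almost massless.

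In this paper we prove that the fluctuations do produce a physical mass, and we determine it at weak coupling. With a lattice of spacing $a$ for the scalar field, their sum to all orders is
\[
\mu^2=\frac4{a^2}\left(1-e^{-\hbar\nu/4\kappa}\right),\tag{1.1}
\]
where $\nu/a^2$ is the regularized $\delta^2(0)$. For $\nu\ge3/2$ and every $\kappa>0$, a charge $Q$ costs at least $\mu|Q|/2$, and neutral excitations cost at least a fixed multiple of $\mu$. As $\kappa\to\infty$, the ratio of the mass of a unit charge to $\mu$ tends to one.

Several ingredients are known. Averaging over the constraints is analogous to projecting onto the lowest Landau level \cite{DJT}, which produces Gaussian form factors \cite{GJ}. Smeared charges are used for extended anyons \cite{LR}, and lattice anyons are constructed in \cite{ES}. World lines coupled to a CS field interact through linking numbers \cite{P}, and shift-averaged lattice linking numbers appear in \cite{Mim}. The closest rigorous work is that of Fr\"ohlich and Marchetti \cite{FM} on anyonic vortices, whose mass comes from a Higgs potential. Loop gases with linking phases are studied in \cite{Gas}, and the thermodynamic limit of nonrelativistic anyons is established in \cite{AFS}. We know of no earlier proof of a gap, at all couplings, for a CS-scalar theory with neither a bare mass nor a potential. The new step is a bound on the mean absolute linking number of massless world lines, with a constant small enough to be absorbed by (1.1).

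Sect.~2 treats the constraints and states the theorem. Sect.~3 gives the world-line expansion and the linking bound. The spectrum is analysed in sect.~4, and sect.~5 contains the conclusions.

\section{Quantization of the Chern-Simons Field with Lattice Charges}

\subsection{Hamiltonian and constraints}

We set $\hbar=a=1$ and $\theta=1/\kappa>0$. The opposite sign follows by complex conjugation. The Lagrangian $\frac\kappa2\epsilon^{\mu\nu\rho}A_\mu\partial_\nu A_\rho$, in the gauge $A_0=0$, has the second-class constraints
\[
\chi^k=\Pi^k-\tfrac\kappa2\varepsilon^{kl}A_l,\qquad
[\chi^k(u),\chi^l(u')]=-i\kappa\varepsilon^{kl}\delta^2(u-u').\tag{2.1}
\]
Define $\bar A$ by $A_k=\bar A_k+\theta\varepsilon^{kl}\chi^l$. It commutes with $\chi$. Writing $A(w)=\int A_kw_k\,d^2u$, we have
\[
[\bar A(w),\bar A(w')]=i\theta\sigma(w,w'),\qquad
\sigma(w,w')=\int(w_1w_2'-w_2w_1')\,d^2u.\tag{2.2}
\]

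The scalar field lives on $\Lambda=\{1,\dots,N\}^2$, $N\ge2$, and vanishes outside. The charge at a site $x$ is spread with density $\rho_x=\rho(\cdot-x)$. Here $\rho$ is a bounded probability density, supported in $[-\frac12,\frac12]^2$ and invariant under the symmetries of this square. For neighbours $x,y$ put
\[
w_{xy}=(y-x)\int_0^1\rho_{x+s(y-x)}\,ds,\qquad \nu=\int|w_{xy}|^2d^2u,\tag{2.3}
\]
so that $-\dv w_{xy}=\rho_y-\rho_x$. If $\rho$ is uniform on a square of side $r$, then $\nu=1/r-1/3$. The condition $\nu\ge3/2$ then holds for $r\le6/11$.

The Hamiltonian of the massless field is
\[
\sum_x\pi_x^*\pi_x+\sum_{\rm edges}\left|\phi_y-e^{iA(w_{xy})}\phi_x\right|^2.\tag{2.4}
\]
It is exactly invariant under $A\to A+\nabla g$, $\phi_x\to e^{i\int\rho_xg}\phi_x$.

\subsection{Projection of the constraints}

\subsubsection{$\chi^k$ sector}

As in \cite{N}, we take the expectation of the Hamiltonian in the coherent ground state $\Phi$ of the constraints, for which $\langle e^{i\chi(f)}\rangle_\Phi=e^{-\kappa\|f\|^2/4}$. With $W(w)=e^{i\bar A(w)}$, this gives exactly
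\[
\langle e^{iA(w_{xy})}\rangle_\Phi=z\,W(w_{xy}),\qquad z=e^{-\theta\nu/4}.
\]
Hence (2.4) becomes
\[
\sum_x\pi_x^*\pi_x+z\sum_{\rm edges}|\phi_y-W(w_{xy})\phi_x|^2+\mu^2\sum_x\phi_x^*\phi_x,
\qquad\mu^2=4(1-z).\tag{2.5}
\]
This proves (1.1). To first order, $\mu^2=\nu/\kappa$, each component of $A$ contributing $\nu/2\kappa$.

Put $\phi_x=(a_x+b_x^\dagger)/2$ and $\pi_x=i(a_x^\dagger-b_x)$. The charges are $q_x=a_x^\dagger a_x-b_x^\dagger b_x$, with total $Q$. Up to a constant, (2.5) is
\[
H=H_0-z\sum_{(x,y)}\phi_y^*W(w_{xy})\phi_x,\qquad
H_0=2\sum_x(a_x^\dagger a_x+b_x^\dagger b_x),\tag{2.6}
\]
where $(x,y)$ runs over ordered pairs of neighbours in $\Lambda$.

\subsubsection{Gauss' law sector}

Gauss' law commutes with $H$, so we can impose it on states without further averaging. Split each square-integrable vector field as $w=w_L+w_T$, a gradient plus a divergence-free part. The form $\sigma$ vanishes on each of these two subspaces. On orthonormal vectors $|h\rangle$ labelled by gradient fields, the formula
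\[
W(w)|h\rangle=e^{-i\theta\sigma(w,\,h+w_L/2)}\,|h+w_L\rangle
\]
represents the Weyl relations $W(w)W(w')=e^{-i\theta\sigma(w,w')/2}W(w+w')$. Taking $w=\curl M=(\partial_2M,-\partial_1M)$ shows that $|h\rangle$ has magnetic field $B=\theta\dv h$.

Fix the point $*=(-N,0)$ and put
\[
h_x=\nabla(-\Delta)^{-1}(\rho_x-\rho_*),\qquad h_q=\sum_xq_xh_x.
\]
These fields are square integrable. The physical space is spanned by the occupation number states of the scalar field, each tensored with the corresponding $|h_q\rangle$. On it, Gauss' law $\kappa B=-\sum_xq_x\rho_x$ holds everywhere except for a return flux at $*$, outside the system.

Since $(w_{xy})_L=h_y-h_x$, this space is invariant under $H$. Identifying it with the Fock space of the scalar field, we obtain
\[
H=H_0-z\sum_{(x,y)}\phi_y^*\phi_x\,e^{-i\theta X_{xy}},\qquad
X_{xy}=\sigma\!\left(w_{xy},\,h_q+\tfrac12(h_y-h_x)\right).\tag{2.7}
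\]
The adjacency matrix $T$ of $\Lambda$ has norm less than 4. By the Schwarz inequality in (2.6), the hopping term is therefore form bounded by $H_0$ with relative bound less than one, for all $z\le1$. Thus $H$ is self-adjoint, bounded below, and has discrete spectrum.

Let $E_Q$ be the lowest eigenvalue with total charge $Q$. We define the physical mass as the best volume-independent bound on the cost of a unit charge,
\[
m_{\rm ph}=\inf_N\,(E_1-E_0).
\]

\noindent{\bf Theorem.} {\it Let $\nu\ge3/2$. There is an absolute constant $c>0$ such that the following hold.
\begin{description}
\item[(i)] For all $\kappa>0$, $N$ and $Q$, we have $E_Q-E_0\ge\mu|Q|/2$.
\item[(ii)] For all $\kappa>0$ and $N$, the eigenvalue $E_0$ is simple, and all other eigenvalues with $Q=0$ are at least $E_0+c\mu$.
\item[(iii)] As $\kappa\to\infty$ with $\rho$ fixed,
\[
m_{\rm ph}=\mu\left(1+O(\kappa^{-1/4}\log\kappa)\right)\sim\sqrt{\nu/\kappa}.
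\]
\item[(iv)] If the fluctuations are discarded, that is, if $z$ is replaced by $1$ in (2.7), then $m_{\rm ph}\le O(\kappa^{-2/3}\log\kappa)$, which is $o(\mu)$.
\end{description}}

\section{World-line Expansion}

\subsection{Loops and their phases}

We use a random walk representation, in the spirit of \cite{BFSp}, with time on a circle of length $\beta\ge1$. A {\it loop} $\gamma$ consists of $n$ hops along a closed walk in $\Lambda$. The $i$-th hop is followed by a segment in the time direction of signed length $s_i$. We require $\sum s_i=k\beta$ with integer winding number $k$. Note that $n$ is even.

The loop measure $\lambda$ sums over the rooted closed walks and over $k$, with weight
\[
\frac1n\left(\frac z4\right)^n dt_1\,\delta\Big(\sum_is_i-k\beta\Big)\prod_{i=1}^ne^{-2|s_i|}ds_i,\qquad 0\le t_1<\beta,\tag{3.1}
\]
where $t_1$ is the time of the first hop. We also include, for each site and each $k\ne0$, a loop without hops, of weight $e^{-2\beta|k|}/|k|$. The length $|\gamma|$ is $n$ plus the total length of the time segments.

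For a collection $\Gamma$ of loops, let $q_x(t)$ be the signed number of segments crossing time $t$ at $x$, and put $h(t)=h_{q(t)}$. Let $j(t)=\sum_i\delta(t-t_i)w_i$, where $w_i$ is the field (2.3) of the $i$-th hop. Then $\partial_th=j_L$. Define
\[
S(\Gamma)=\int_0^\beta\sigma(j(t),h(t))\,dt,\tag{3.2}
\]
using the mean of the two limits of $h$ at a jump. The trace over the sector of charge $Q$ is
\[
\Tr_Qe^{-\beta H}=\sum_{p\ge0}\frac1{p!}\int_{\sum k(\gamma_i)=Q}d\lambda(\gamma_1)\cdots d\lambda(\gamma_p)\,e^{-i\theta S(\gamma_1,\dots,\gamma_p)}.\tag{3.3}
\]

To prove this, expand in the hopping term in the occupation number basis. Each term is its nonnegative value at $\theta=0$ (with the same $z$) multiplied by $e^{-i\theta S}$. The series is therefore dominated by the finite trace of a free field. It equals the trace when the number of quanta is truncated. The truncation is removed by dominated convergence and the min-max principle.

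The phase depends only on the hops and on $q(0)$. Fix $q(0)$ by inserting $e^{i\sum\vartheta_xq_x}$ and taking Fourier coefficients in $\vartheta$. The trace without hops is then
\[
\prod_x\exp\sum_{k\ne0}e^{-2\beta|k|+ik\vartheta_x}/|k| ,
\]
and the time-ordered propagator is
\[
\langle\phi_x(t)\phi_x^*(t')\rangle=\tfrac14\sum_{l\in\mathbb Z}e^{-2|t-t'+l\beta|+il\vartheta_x}.
\]
Wick's theorem arranges the hops into cycles of weight (3.1). The Fourier coefficient identifies $q_x(0)$ with the crossing number. This gives (3.3).

\subsection{Linking numbers}

The action (3.2) is quadratic, so $S(\Gamma)=\sum_iS(\gamma_i)+\sum_{i<l}L(\gamma_i,\gamma_l)$ with
\[
L(\gamma,\gamma')=\int dt\,[\sigma(j,h')+\sigma(j',h)].\tag{3.4}
\]
Let $\cC$ be the set of loops with $k=0$. Take $\gamma\in\cC$ and any loop $\gamma'$. We assume that their hop times are distinct, which for fixed $\gamma'$ holds for almost every $\gamma$.

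Lift $\gamma$ to $\Lambda\times\mathbb R$ and choose a generic time $t_0$. Join each hop to its copy at $t_0$ by a rectangle, and fill the projected walk by plaquettes at $t_0$. This gives a surface $\Sigma$ with boundary $\gamma$. Its smeared densities, made periodic in $t$, are
\[
P=\sum_iw_i\,(1_{t>t_i}-1_{t>t_0}),\qquad M=\delta(t-t_0)\,\rho*\mathrm{ind},
\]
where ind is the winding number function of the projected walk. They satisfy $h=P_L$ and $j=\partial_tP+\curl M$.

Integration by parts gives $\int\sigma(\partial_tP,h')\,dt=\int\sigma(j',P_T)\,dt$. Also $\sigma(\curl M,h')=-\int M\dv h'$, and $M$ vanishes on the support of $\rho_*$. Therefore
\[
L(\gamma,\gamma')=\int dt\Big[\sigma(j',P)+\int M\sum_xq'_x\rho_x\,d^2u\Big].
\]
This is the signed number of intersections of $\Sigma+u$ with $\gamma'+u'$, averaged with weight $\rho(u)\rho(u')$. The first term counts crossings of the rectangles and the second counts crossings of the plaquettes.

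Every 2-cycle in $\mathbb R^2\times S^1$ is a boundary, so the intersection number does not depend on the spanning surface. We denote it by $\Lk(\gamma+v,\gamma')$, where $v=u-u'$. The two curves are disjoint unless a component of $v$ is an integer. Hence $\Lk$ is constant on each of the four open unit squares at the origin. By the symmetry of $\rho$ these squares have equal weight, and so
\[
L(\gamma,\gamma')=\frac14\int_{[-1,1]^2}\Lk(\gamma+v,\gamma')\,d^2v.\tag{3.5}
\]

Now span $\gamma$ by any union of triangles. Let ${\cal A}_0,{\cal A}_1,{\cal A}_2$ be the sums of the areas of their projections along the time axis and the two space axes. The translations that make a triangle meet a segment fill a volume equal to the length of the segment times the area projected along it. Thus (3.5) yields
\[
\sum_{x\in\mathbb Z^2}\int_0^\beta dt\,|L(\gamma+(x,t),\gamma')|\le\tau'{\cal A}_0+n_1'{\cal A}_1+n_2'{\cal A}_2 .\tag{3.6}
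\]
Here $\gamma'$ has $n_i'$ hops along the $i$-th axis and time segments of total length $\tau'$. For translates leaving $\Lambda$, we define $L$ by (3.5).

\subsection{Mean area of a loop}

Drop the restriction to $\Lambda$. Per unit space-time volume, the loops of $\cC$ with $n$ hops then have total weight $z^np_nf_n(0)/n$. Here $p_n$ is the return probability of the planar walk, and $f_n$ is the $n$-fold convolution of the probability density $e^{-2|s|}$. With $u_l=4^{-l}\binom{2l}l$,
\[
p_n=u_{n/2}^2,\qquad f_n(0)=\int\frac{dp}{2\pi}\,(1+p^2/4)^{-n}=u_{n-1}.
\]
The sequence $(l+\frac14)u_l^2$ increases to $1/\pi$. This gives
\[
p_nf_n(0)\le0.36\,n^{-3/2}\tag{3.7}
\]
for $n\ge4$. For $n=2$ the left side is $1/8$, so (3.7) holds there too.

Let $\E$ denote the normalized law of these loops. The spatial steps $\xi_i$ are independent of the time steps $s_i$. The two diagonal components $(\xi_{i,1}\pm\xi_{i,2})/\sqrt2$ are independent of each other. Each of these sequences is exchangeable and has sum zero. The axial and diagonal components of $\xi_i$ have variance $1/2$. The density of $s_i$ is proportional to $e^{-2|s|}f_{n-1}(s)$, and $f_{n-1}$ decreases with $|s|$. Hence $\E|s_i|\le1/2$ and $\E s_i^2\le1/2$.

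We span the loop by dyadic subdivision, a familiar device for filling random walks (see \cite{SY} for related area problems).

First, replace each hop and the following time segment by their chord. The triangle so formed contributes nothing to ${\cal A}_0$ and contributes $|\xi_{i,2}s_i|/2$ to ${\cal A}_1$, with a similar term for ${\cal A}_2$. Each such term has mean at most $1/8$ and $L^2$ norm at most $1/4$.

Next, merge adjacent chords in pairs by triangles, and repeat, leaving the last chord unpaired when necessary. The final merger is degenerate. The number of stages that contribute is therefore
\[
\ell_n=\#\{i\ge1:2^i<n\}.
\]
Consider two chords comprising $l$ and $l'$ steps. For an exchangeable sequence with sum zero and variance $v$, the two block sums have covariance matrix
\[
\frac v{n-1}\begin{pmatrix}l(n-l)&-ll'\\-ll'&l'(n-l')\end{pmatrix}.
\]
In each of the three projections we can use two independent coordinates with $v\le1/2$. The projected area is half the modulus of a $2\times2$ determinant, so its mean square is at most
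\[
\frac14\cdot2\cdot\frac14\cdot\frac{ll'\,n(n-l-l')}{(n-1)^2}\le\frac{ll'}8\le\frac{(l+l')^2}{32}.
\]
In each stage the numbers $l+l'$ add up to at most $n$. Consequently, for $i=0,1,2$,
\[
\E{\cal A}_i\le n\Big(\frac{\ell_n}{4\sqrt2}+\frac18\Big),\qquad
\|{\cal A}_i\|_2\le2n\Big(\frac{\ell_n}{4\sqrt2}+\frac18\Big).\tag{3.8}
\]

Put $c_n=p_nf_n(0)\,(\ell_n/4\sqrt2+1/8)$. For even $l\ge0$, convexity shows that the sum of $n^{-3/2}$ over even $n>l$ is at most $(l+1)^{-1/2}$. Moreover
\[
\sum_{i\ge1}(2^i+1)^{-1/2}\le3^{-1/2}+5^{-1/2}+\tfrac13+\sum_{i\ge4}2^{-i/2}<2.212 .
\]
With (3.7) we obtain
\[
\sum_nc_n\le0.36\Big(\frac{2.212}{4\sqrt2}+\frac18\Big)<0.186<\frac3{16},
\qquad c_n=O(n^{-3/2}\log n).\tag{3.9}
\]

We also need the extent $R$ in time of the lifted loop. Let $R_1$ be the largest modulus of a partial sum of the first $n/2$ time steps. Define $R_2$ in the same way from the other end, so that $R\le2\max(R_1,R_2)$. Relative to independent steps, the first $n/2$ steps have density at most $f_{n/2}(0)/f_n(0)\le2$. For independent steps, L\'evy's maximal inequality gives $\E e^{2bR_1}\le4(1-b^2)^{-n/2}$. Hence
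\[
\E e^{bR}\le16\,(1-b^2)^{-n/2},\qquad0\le b<1.\tag{3.10}
\]

\subsection{The linking bound}

For $0\le\alpha\le1/2$ put $\eta=1-\alpha/2$ and $Y=ze^\alpha/\eta$. Let $\cC_n\subset\cC$ consist of the loops with $n$ hops.

Multiplying (3.1) by $e^{\alpha|\gamma|}$ changes the weight per unit volume to $\eta Y^np_nf_n(0)/n$ and stretches all times by $1/\eta$. The stretching divides ${\cal A}_1$ and ${\cal A}_2$ by $\eta$ and leaves ${\cal A}_0$ unchanged. Combining (3.6) and (3.8), we obtain for every loop $\gamma'$ and every $g\ge0$
\begin{align}
\int_{\cC_n}d\lambda\,e^{\alpha|\gamma|}\,|L(\gamma,\gamma')|&\le c_nY^n|\gamma'|,\tag{3.11}\\
\int_{\cC_n}d\lambda\,(e^{\alpha|\gamma|}-1)\,|L(\gamma,\gamma')|&\le c_n(Y^n-z^n)|\gamma'|,\tag{3.12}\\
\int_{\cC_n}d\lambda\,e^{\alpha|\gamma|}(e^{gR}-1)\,|L(\gamma,\gamma')|&\le2c_nY^n\big(\E e^{2gR/\eta}-1\big)^{1/2}|\gamma'|.\tag{3.13}
\end{align}
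In (3.12) we apply (3.6) first and then subtract the two expectations, using $\eta Y^n\le Y^n$ for ${\cal A}_0$. In (3.13) we use the Schwarz inequality and $(e^t-1)^2\le e^{2t}-1$ for $t\ge0$.

\section{Quantum Effect in the Spectrum of the Scalar Field}

\subsection{Convergence at every coupling}

We use Theorem 1 of Ueltschi \cite{U}, an extension of the Koteck\'y-Preiss criterion. Let $\omega$ be a finite complex measure, and let $\zeta$ be a symmetric function with $|1+\zeta|\le1$. Suppose that a function $F\ge0$ satisfies $\int e^Fd|\omega|<\infty$ and
\[
\int d|\omega|(\gamma)\,|\zeta(\gamma,\gamma')|\,e^{F(\gamma)}\le F(\gamma')\quad\text{for all }\gamma'.
\]
Let $U_p$ be $1/p!$ times the sum, over connected graphs on $p$ vertices, of the product of $\zeta$ over the edges, with $U_1=1$. Then
\begin{gather}
\sum_{p\ge0}\frac1{p!}\int d\omega^p\prod_{i<l}(1+\zeta(\gamma_i,\gamma_l))=\exp\sum_{p\ge1}\int d\omega^p\,U_p,\tag{4.1}\\
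1+\sum_{p\ge2}p\int d|\omega|^{p-1}\,|U_p(\gamma,\cdot)|\le e^{F(\gamma)}.\tag{4.2}
\end{gather}

We apply this on $\cC$ with $\zeta=e^{-i\theta L}-1$, so that $|\zeta|\le\theta|L|$. As in the treatment of the Bose gas in \cite{U}, we take $F$ proportional to the length of the loop. Put
\[
d=1-z=\mu^2/4,\qquad\alpha=d/2,\qquad F(\gamma)=\alpha|\gamma|.
\]
Since $\eta e^{-\alpha}\ge1-3d/4\ge z^{3/4}$, we have
\[
Y\le\frac{1-d}{1-3d/4}\le z^{1/4}.\tag{4.3}
\]
The hypothesis $\nu\ge3/2$ says that $\theta\le\frac83\log(1/z)$. Since $\sqrt z\log(1/z)\le1-z$, it follows that
\[
\tfrac3{16}\,\theta\sqrt z\le\alpha.\tag{4.4}
\]

Let $g=\delta\eta\sqrt d/4$ with $0<\delta\le1$, and write $\varsigma_n=z^{(n-2)/4}$, so that $Y^n\le\sqrt z\,\varsigma_n$. Use (3.10) with $b=\sqrt d/2$, the inequalities $1-d/4\ge\max(3/4,z^{1/4})$, and Jensen's inequality. They give
\[
\E e^{2gR/\eta}\le(22/\sqrt{\varsigma_n})^\delta.
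\]
As $\delta\to0$,
\[
\sup_{0<\varsigma\le1}\varsigma\Big[1+2\big((22/\sqrt\varsigma)^\delta-1\big)^{1/2}\Big]\longrightarrow1.
\]
Fix an absolute constant $\delta$ for which $0.186$ times this supremum is at most $3/16$. Then (3.9), (3.11), (3.13) and (4.4) give
\[
\theta\int_\cC d\lambda\,e^{\alpha|\gamma|+gR}\,|L(\gamma,\gamma')|\le\alpha|\gamma'|\quad\text{for every loop }\gamma'.\tag{4.5}
\]
The same estimates show that $\int_\cC d\lambda\,e^{\alpha|\gamma|+gR}=O(\beta N^2)$. Thus (4.1) and (4.2) hold for every measure with $|\omega|\le e^{gR}\lambda$. Note that $3\delta\mu/32\le g\le\mu/8$.

\subsection{$Q=0$ and $Q\ne0$ sectors}

We extract the spectrum from the large-$\beta$ behaviour of the trace, an idea used for spin chains in \cite{KT}. In this subsection, constants may depend on everything except $\beta$ and the winding numbers.

\subsubsection{Loops that do not wind}

Let $\Xi$ be the left side of (4.1) for $\omega=e^{-i\theta S}\lambda$ on $\cC$. By (4.2) applied to $e^{gR}\lambda$, the clusters with $\sum R(\gamma_i)\ge\beta$ contribute $O(\beta e^{-g\beta})$ to $\log\Xi$.

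By (3.4), two loops that do not overlap in time have $L=0$. Every other cluster therefore occupies an arc shorter than $\beta$, and it lifts to $\Lambda\times\mathbb R$ with the same weight. These clusters contribute $-\beta{\cal E}_\beta$, where $-{\cal E}_\beta$ is the integral over clusters on $\Lambda\times\mathbb R$ with $\sum R<\beta$, modulo time translation.

For $\beta'>\beta$, the preceding tail estimate on the circle of length $\beta'$ gives $|{\cal E}_{\beta'}-{\cal E}_\beta|=O(e^{-g\beta})$, uniformly in $\beta'$. So there is a complex number ${\cal E}$ with
\[
\Xi=\exp\big(-\beta{\cal E}+O(\beta e^{-g\beta})\big).\tag{4.6}
\]

\subsubsection{Loops that wind}

For a collection $\Gamma$ of winding loops, put $|\Gamma|=\sum_{\gamma'\in\Gamma}|\gamma'|$ and
\[
\zeta_\Gamma(\gamma)=\exp\Big(-i\theta\sum_{\gamma'\in\Gamma}L(\gamma,\gamma')\Big)-1 .
\]
Let $\omega_s=(1+s\zeta_\Gamma)e^{-i\theta S}\lambda$ for $0\le s\le1$, so that $|\omega_s|\le\lambda$. Let $\Xi(\Gamma)$ be the partition function of $\omega_1$. Differentiating the series in (4.1), as (4.2) permits, we get
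\[
\log\frac{\Xi(\Gamma)}\Xi=\int_0^1ds\int_\cC d\lambda\,\zeta_\Gamma\,e^{-i\theta S}\,r_s,
\qquad|r_s(\gamma)-1|\le e^{\alpha|\gamma|}-1,\tag{4.7}
\]
where $r_s(\gamma)=1+\sum_{p\ge2}p\int d\omega_s^{p-1}U_p(\gamma,\cdot)$. By (4.5),
\[
|\Xi(\Gamma)|\le|\Xi|\,e^{\alpha|\Gamma|}.\tag{4.8}
\]

Define $m(\alpha)=2\eta\sqrt{1-Y}$, and take $0<m<m_1<m(\alpha)$. Exponential tilting bounds the $n$-fold convolution of $\eta e^{-2\eta|s|}$ at the point $k\beta$ by
\[
e^{-m_1\beta|k|}\,(1-m_1^2/4\eta^2)^{-n}.
\]
Since $Y<1-m_1^2/4\eta^2$, we can sum over $n$. Including the loops without hops, we find
\[
\int_{k(\gamma)=k}d\lambda\,e^{\alpha|\gamma|}\le C\beta e^{-m_1\beta|k|}.
\]
Hence $\int_{k\ne0}d\lambda\,e^{\alpha|\gamma|+m\beta|k|}\le1$ for large $\beta$.

In (3.3), integrate first over the loops in $\cC$, which produces $\Xi(\Gamma)$, and then use (4.8). A collection of charge $Q$ has $\sum|k|\ge|Q|$, and a nonempty neutral one has $\sum|k|\ge2$. Therefore
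\[
\Tr_Qe^{-\beta H}\le e\,|\Xi|\,e^{-m\beta|Q|},\qquad
\big|\Tr_0e^{-\beta H}-\Xi\big|\le e\,|\Xi|\,e^{-2m\beta}.\tag{4.9}
\]
By (4.3), $m(\alpha)^2\ge d\,(1-d/4)^2/(1-3d/4)\ge d$. So $m(\alpha)\ge\mu/2$, and we may take $2m>g$. Then
\[
\Tr_0e^{-\beta H}=e^{-\beta{\cal E}}\big(1+O(\beta e^{-g\beta})\big).
\]
The left side is positive for every $\beta$, so ${\cal E}$ is real. Letting $\beta\to\infty$ shows that ${\cal E}=E_0$, that this eigenvalue is simple, and that no neutral eigenvalue lies in $(E_0,E_0+g)$. The first inequality in (4.9) gives
\[
E_Q-E_0\ge m(\alpha)|Q|.\tag{4.10}
\]
This proves (i) and (ii), with $c=3\delta/32$.

\subsection{The mass at weak coupling}

From now on $\theta\le1/2$, and constants depend only on $\rho$. In particular, $\alpha$, $d$ and $\mu^2$ are comparable to $\theta$.

\subsubsection{Lower bound}

The leading term of (4.7) has a favourable sign, because ${\rm Re}\,\zeta_\Gamma\le0$. Thus
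\[
\log\Big|\frac{\Xi(\Gamma)}\Xi\Big|\le\int_0^1ds\int_\cC d\lambda\,|\zeta_\Gamma|\,\big|e^{-i\theta S}r_s-1\big|.
\]
The fields $h_x$ are uniformly bounded, and a loop crosses any given time at most $|\gamma|$ times, since $\beta\ge1$. So (3.2) gives $|S(\gamma)|\le Cn|\gamma|$, and hence
\[
\big|e^{-i\theta S}r_s-1\big|\le\min\big\{2e^{\alpha|\gamma|},\;Cn(e^{\alpha|\gamma|}-1)\big\}.
\]
Apply (3.11) or (3.12) for each $n$, using $Y^n-z^n\le1-z^n\le nd$. With (3.9), this gives
\[
\log\Big|\frac{\Xi(\Gamma)}\Xi\Big|\le\theta|\Gamma|\sum_nc_n\min(2,C\theta n^2)\le\alpha'|\Gamma|,
\qquad\alpha'=C'\theta^{5/4}\log(1/\theta).
\]
For small $\theta$ we can therefore repeat the steps from (4.8) to (4.10) with $\alpha'$ in place of $\alpha$. Since
\[
m(\alpha')^2=(2-\alpha')^2-2(2-\alpha')ze^{\alpha'}=\mu^2-O(\alpha'),
\]
we obtain, for all $N$ and $Q$,
\[
E_Q-E_0\ge\mu|Q|\big(1-C\theta^{1/4}\log(1/\theta)\big).\tag{4.11}
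\]

\subsubsection{Upper bound}

Here we allow any $0<z\le1$. Let $H^{\rm f}$ be (2.7) without the phases. It describes a free field with frequency matrix $\Omega=(4-zT)^{1/2}$, whose lowest eigenvalue is at most $(\mu^2+2\pi^2/N^2)^{1/2}$.

In the occupation number basis, the off-diagonal elements of $H^{\rm f}$ are nonpositive, and those of $H$ differ from them by phases. Replacing the coefficients of a vector by their moduli gives the diamagnetic inequality $E_0\ge E_0^{\rm f}$.

Let $\psi$ be the lowest state of $H^{\rm f}$ with $Q=1$. It contains one quantum of the free field, and we may choose its coefficients real. The terms containing $\sin\theta X_{xy}$ are then imaginary and must cancel in the real expectation of $H$. Therefore
\[
\langle\psi,(H-H^{\rm f})\psi\rangle
=z\sum_{(x,y)}\langle\psi,\phi_y^*\phi_x(1-\cos\theta X_{xy})\psi\rangle
\le\frac{\theta^2}2\sum_{(x,y)}\|\phi_x^*\phi_y\psi\|\,\|X_{xy}^2\psi\|.\tag{4.12}
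\]

The power series of $\Omega^{-1}$ in $zT$ has positive coefficients, so
\[
(\Omega^{-1})_{xx}\le\int_{[-\pi,\pi]^2}\frac{d^2p}{(2\pi)^2}\,(4-2\cos p_1-2\cos p_2)^{-1/2}<\infty .
\]
It follows that $\|\phi_x^*\phi_y\psi\|\le C$.

Next, write $X_{xy}=\sum_{x'}K_{x'}q_{x'}+(K_y-K_x)/2$, where $K_{x'}=\sigma(w_{xy},h_{x'})$. The decay of the Coulomb field gives $|K_{x'}|\le C/(1+|x-x'|)+C/N$, and so $\sum K_{x'}^2\le C\log N$.

In terms of the normal modes of $H^{\rm f}$, the operator $\sum K_{x'}q_{x'}$ is a normal-ordered quadratic expression. It has no constant term, by charge conjugation. Its kernels are linear combinations of $\Omega^{1/2}K\Omega^{-1/2}$ and its transpose, where $K$ is the diagonal matrix with entries $K_{x'}$. Their Hilbert-Schmidt norms are controlled by
\[
\|\Omega^{1/2}K\Omega^{-1/2}\|_{\rm HS}^2\le\|\Omega\|\sum_{x'}K_{x'}^2(\Omega^{-1})_{x'x'}\le C\log N .
\]
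On states with at most three quanta, such an operator is bounded by a constant times these norms. Hence $\|X_{xy}^2\psi\|\le C\log N$, and (4.12) gives
\[
E_1-E_0\le\Big(\mu^2+\frac{2\pi^2}{N^2}\Big)^{1/2}+C\theta^2N^2\log N.\tag{4.13}
\]

For $z=e^{-\theta\nu/4}$, choose $N=\lceil\theta^{-5/8}\rceil$. The right side is then $\mu+O(\theta^{3/4}\log(1/\theta))$. Together with (4.11), this proves (iii). For $z=1$, the term $\mu^2$ is absent, and the choice $N=\lceil\theta^{-2/3}\rceil$ proves (iv). The proof of the theorem is complete.

\subsection{Negative bare mass squared}

Add $m_0^2\sum\phi_x^*\phi_x$ to $H$, and write $4+m_0^2=4s^2$ with $s>0$. The canonical rescaling $\phi\to\phi/\sqrt s$ turns the result, up to a constant, into $s$ times (2.7) with $z$ replaced by $z/s^2$. The proofs of (i) and (ii) used only $z\le e^{-3\theta/8}$. Hence both statements hold, with $\mu^2+m_0^2$ in place of $\mu^2$, whenever
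\[
m_0^2\ge-4\left(1-e^{-(2\nu-3)/8\kappa}\right).\tag{4.14}
\]

\section{Conclusions}

We have studied the spectrum of a charged lattice scalar field whose only source of mass is the CS field. For $\nu\ge3/2$, the results are the following.

\medskip
\noindent(i) The fluctuations of the second-class constraints sum to (1.1). The interacting theory has a unique vacuum and a gap of at least a fixed multiple of $\mu$, at every coupling and in every volume.

\medskip
\noindent(ii) At weak coupling, $m_{\rm ph}^2\sim\hbar\nu/\kappa a^2$. This replaces the formula $\hbar(1+1/2\kappa)$ of \cite{N}. When Gauss' law is imposed exactly, no term independent of $\kappa$ appears. Without the fluctuations, the mass is at most of lower order.

\medskip
\noindent(iii) The mechanism opposes the Higgs mechanism. For $\nu>3/2$, (4.14) includes a range of negative $m_0^2$. Throughout this range the vacuum remains unique and charged states remain gapped.

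\medskip
The mass depends on the cutoff, as a scalar mass does, and we make no claim about the continuum theory in which it has been subtracted. The lower bounds hold in all boxes. The matching upper bound is proved in boxes of side about $\kappa^{5/8}$, which is large compared with $1/\mu$; we have not proved that $E_1-E_0$ converges as $N\to\infty$ at fixed $\kappa$. The threshold $\nu\ge3/2$ comes from (3.9), and it remains open whether the gap persists for wider charge distributions.

\end{document}
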